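\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{fact}{Fact}
\newcommand{\D}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title{Unitary Designs and Complexity Growth for a Fixed Local Hamiltonian with Single-Site Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ qubits on a lattice that interact through a fixed Hamiltonian of finite range, while each qubit feels its own white-noise field of strength $\gamma$ along two or three axes. The Hamiltonian is only required to couple neighboring qubits. First, for $k$ up to an exponential in $n$, the $k$-th moment of the propagator relaxes to the Haar moment in a time
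\[
\tm(\gamma,k)\le C\,(\gamma+\gamma^{-1})\,(1+\log k)^C ,
\]
where $C$ does not depend on $n$. The dependence on $n$ and $\gamma$ is optimal for $k\ge2$. Second, for every connected two-body Hamiltonian, with no geometry assumed, the relaxation time is polynomial in $n$ and in the inverse coupling, uniformly over the same range of $k$. Finally, the lattice dynamics forms an $\varepsilon$-approximate unitary $k$-design in a time $(nk+\log\varepsilon^{-1})\,\mathrm{polylog}(k)$ at every fixed $\gamma>0$, and its circuit complexity grows linearly, up to logarithms, for an exponentially long time. The proof carries the Poisson equation and resolvent method of Ye, Wang and Zhang from the underdamped Langevin dynamics to the unitary group.
\end{abstract}

\section{Introduction}

Place $n$ qubits on the sites of a box $\Lambda\subset\mathbb Z^d$, and write $\sigma_x^1,\sigma_x^2,\sigma_x^3$ for the Pauli matrices at $x$. Fix a Hamiltonian $H$, a set $I\subset\{1,2,3\}$ of at least two axes and a noise strength $\gamma>0$. The propagator solves the Stratonovich equation
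\begin{equation}\label{eq:sde}
\D U_t=-\ii HU_t\,\D t-\ii\sqrt{2\gamma}\sum_{x\in\Lambda}\sum_{a\in I}\sigma_x^aU_t\circ\D B_t^{x,a},\qquad U_0=1,
\end{equation}
with independent standard Brownian motions $B^{x,a}$. The interactions are deterministic and constant in time. All the randomness is in one-body terms, which cannot create entanglement.

For $k\ge1$, let $\rho(U)=U^{\otimes k}\otimes\overline U{}^{\otimes k}$, and let $P$ be the Haar average of $\rho$. The law of $U_t$ is an approximate unitary $k$-design when $\E\rho(U_t)$ is close to $P$. We measure the speed of this convergence by
\begin{equation}\label{eq:tmix}
\tm(\gamma,k):=\inf\bigl\{t\ge0:\norm{\E\rho(U_t)-P}\le e^{-1}\bigr\}.
\end{equation}
For local random circuits, the corresponding depth is at most polylogarithmic in $k$, uniformly in $n$ \cite{BHH,CHH}. Every two-qubit gate of such a circuit is drawn afresh. It was proposed in \cite{BBK,VED} to generate designs instead from the native interactions of a device together with random local fields. Controllability shows that such dynamics converge to the Haar measure \cite{BBK}, but it gives no rate. The problem is whether a fixed Hamiltonian with one-body noise mixes as fast as a random circuit. We answer it affirmatively for \eqref{eq:sde}, up to a power of $\log k$, under two conditions:
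\begin{itemize}
\item $H$ is a sum of bounded terms of finite range;
\item each pair of neighbors has a two-body coupling in $H$ of size at least $J>0$.
\end{itemize}
No chaos, genericity or translation invariance is needed. The Heisenberg and Ising models, with arbitrary bounded fields, are examples.

There are four main results, of which the last three hold for $k$ up to an exponential in $n$. First, Theorem~\ref{thm:gamma} compares the mixing times at any two noise strengths, with a universal constant. Second, Theorem~\ref{thm:lattice} gives, for $k\ge2$,
\[
c\,(\gamma+\gamma^{-1})\le\tm(\gamma,k)\le C\,(\gamma+\gamma^{-1})(1+\log k)^C
\]
uniformly in $n$, and Theorem~\ref{thm:pulsed} is the analogous upper bound for a pulsed protocol. Third, Theorem~\ref{thm:twobody} treats two-body Hamiltonians of any range. Finally, Corollary~\ref{cor:design} deduces the formation of designs and the growth of circuit complexity.

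The method comes from the work of Ye, Wang and Zhang \cite{YWZ} on the underdamped Langevin dynamics, where the noise damps only the velocity. They bound the undamped velocity average by pairing it with the solution of a Poisson equation in the position, whose second derivatives are controlled by the Bochner inequality. They also compare different damping rates, and they pass from static bounds to the mixing time through the resolvent on the imaginary axis. For \eqref{eq:sde}, the average over single-qubit rotations takes the place of the velocity average, and the random circuit takes the place of the overdamped dynamics.

A new difficulty is that the local terms of the generator have norms that grow with $k$. We therefore build the Poisson equation from projections attached to a short piece of the dynamics. These projections are compared with the random circuit through a self-correcting word, which squares the error of a two-qubit gate whatever that error does to the other qubits.

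Earlier work is discussed in Section~\ref{sec:related}. Sections~\ref{sec:prelim} and~\ref{sec:notation} contain the background, the notation and the assumptions. The theorems are in Section~\ref{sec:results}, the remaining questions in Section~\ref{sec:conclusion}, and the proofs in the appendices.

\section{Related works}\label{sec:related}

We discuss first the known constructions of designs, and then the origins of the tools in the proof.

\subsection{Designs from circuits and from Hamiltonians}

Brand\~ao, Harrow and Horodecki \cite{BHH} bound the moment gap of local random circuits by an inverse power of $k$. Chen, Haah, Haferkamp, Liu, Metger and Tan \cite{CHH} improve this to an inverse power of $\log k$, and deduce for random circuits the linear growth of complexity conjectured by Brown and Susskind \cite{BS}. A preprint of Baer and Haah \cite{BH}, not used here, gives a constant gap. Circuits with a special block structure form designs in a depth logarithmic in $n$ \cite{SHH}.

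In continuous time, Onorati et al.\ \cite{OBK} prove bounds polynomial in $n$ and $k$ when the two-qubit couplings are themselves noisy. The noise then mixes without help from the drift. The models of \cite{NHKW,JBS} also have random interactions. For fixed interactions, Banchi, Burgarth and Kastoryano \cite{BBK} prove convergence under a controllability condition and analyze the rate in a solvable chain. Vermersch et al.\ \cite{VED} give numerical evidence for fast convergence under random on-site quenches. Ensembles of static Hamiltonians of constant locality do not form designs \cite{CSM}. Protocols with quenches or local perturbations are studied in \cite{ZLS,SZ,YW,SN,ZZGS}, by means of spectral or random matrix assumptions, perturbation theory and numerics. We know of no earlier bound for \eqref{eq:sde} with $k\ge2$ that is uniform in $n$, and of none that is polynomial in $n$ and $\log k$.

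\subsection{Hypocoercivity and gate synthesis}

The duality argument of \cite{YWZ} belongs to the theory of hypocoercivity in $L^2$ \cite{DMS,CLW}, and its last step is the theorem of Wei \cite{Wei}. Fang, Lu and Tong \cite{FLT} adapt the method of \cite{DMS} to Lindblad equations. In their many-body examples the constants involve the operator norms of the two parts of the generator, which here grow polynomially in both $n$ and $k$. Our Bochner inequality is proved by squaring a sum of local terms, as in Knabe's criterion \cite{Knabe}.

Isolating one coupling by Pauli conjugations is standard in Hamiltonian simulation \cite{DNBT}. Words that cancel an unknown error to first order appear in composite pulses \cite{Hill}, in refocusing \cite{SCHL} and in the Solovay--Kitaev theorem without inverses \cite{BG}. Lemma~\ref{lem:word} is a construction of this kind, with a length that does not depend on the number of qubits. Gaps polylogarithmic in the degree of the representation are known on a fixed compact group \cite{Varju}, with constants that depend on the group.

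\section{Preliminaries}\label{sec:prelim}

\subsection{Local projections}

The map $\rho$ is a unitary representation of $\mathrm U(2^n)$ in which scalars act trivially, and
\begin{equation}\label{eq:lip}
\norm{\rho(U)-\rho(U')}\le2k\norm{U-U'}.
\end{equation}
For $B\subset\Lambda$, let $\mathrm U_B$ be the group of unitaries supported in $B$, and let $\mathfrak M_B$ be the linear span of $\rho(\mathrm U_B)$. The algebras of disjoint sets commute. The Haar average $P_B$ of $\rho$ over $\mathrm U_B$ is the orthogonal projection onto the $\mathrm U_B$-invariant vectors. We set
\[
Q_B:=1-P_B,\qquad Q_x:=Q_{\{x\}},\qquad \Pi:=\prod_{x\in\Lambda}P_{\{x\}},\qquad \cK:=\sum_eQ_e ,
\]
where $e$ runs over the nearest-neighbor edges of $\Lambda$. Thus $P=P_\Lambda$, and $\Pi$ is the average over products of single-qubit unitaries.

\subsection{The generator}

Let $\rho'$ be the derivative of $\rho$ at the identity. Applying $\rho$ to \eqref{eq:sde} and taking the mean gives $\E\rho(U_t)=e^{t\cL_\gamma}$, where
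\begin{equation}\label{eq:gen}
\cL_\gamma=\cA-\gamma\cN,\qquad \cA:=\rho'(-\ii H),\qquad \cN:=-\sum_{x\in\Lambda}\sum_{a\in I}\rho'(-\ii\sigma_x^a)^2 .
\end{equation}
Here $\cA^*=-\cA$, $\cN\ge0$ and $\cN\Pi=0$. On a component of spin $j\ge\frac12$ for $\mathrm{SU}(2)$ at $x$, the term of $\cN$ at $x$ is at least $4(j(j+1)-j^2)\ge2$, because $|I|\ge2$. Therefore
\begin{equation}\label{eq:micro}
\cN\ge2\sum_xQ_x\ge2(1-\Pi).
\end{equation}
The contraction $e^{t\cL_\gamma}$ is the identity on the range of $P$ and preserves $\ker P$. The norm in \eqref{eq:tmix} is its norm on $\ker P$, so
\begin{equation}\label{eq:powers}
\norm{e^{t\cL_\gamma}-P}\le e^{-\lfloor t/\tm(\gamma,k)\rfloor}.
\end{equation}

\subsection{Quoted results}

Throughout, $\kappa:=1+\log k$. We use four results from the literature.

\begin{fact}[gap of random circuits \cite{CHH}, with the finite-size reduction of \cite{BHH}]\label{fact:gap}
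There is a universal constant $C_0\ge32$ such that any $m\ge C_0\kappa$ distinct qubits $x_1,\dots,x_m$ satisfy
\[
\sum_{i=1}^{m-1}Q_{\{x_i,x_{i+1}\}}\ge\delta\,Q_{\{x_1,\dots,x_m\}},\qquad \delta:=(C_0\kappa^{C_0})^{-1}.
\]
\end{fact}

A box contains a path that visits each of its sites once. Hence every box $B\subset\Lambda$ with $|B|\ge C_0\kappa$ satisfies
\begin{equation}\label{eq:boxgap}
\sum_{e\subset B}Q_e\ge\delta\,Q_B .
\end{equation}

A random unitary $U$ is an \emph{$\varepsilon$-approximate $k$-design} if the channel $\Phi(X)=\E\,U^{\otimes k}XU^{*\otimes k}$ lies between $(1-\varepsilon)\Phi_{\rm Haar}$ and $(1+\varepsilon)\Phi_{\rm Haar}$ in the completely positive order.

\begin{fact}[\cite{BHH}]\label{fact:design}
If $\norm{\E\rho(U)-P}\le\varepsilon\,2^{-2nk}$, then $U$ is an $\varepsilon$-approximate $k$-design.
\end{fact}

\begin{fact}[{\cite[Theorem~1.3]{Wei}}]\label{fact:wei}
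Let $\cL$ be a matrix with $\cL+\cL^*\le0$ and $\norm{(\ii\omega-\cL)^{-1}}\le M$ for all real $\omega$. Then $\norm{e^{t\cL}}\le e^{\pi/2-t/M}$ for $t\ge0$.
\end{fact}

\begin{fact}[\cite{VD}]\label{fact:cnot}
Every two-qubit unitary is a product of three CNOT gates and at most eight single-qubit unitaries.
\end{fact}

\section{Notations and assumptions}\label{sec:notation}

Let $B(x,r):=\{z\in\Lambda:|z-x|_\infty\le r\}$. For an integer $r\ge0$, this set is a box with at least $\min(r+1,n)$ sites. The \emph{coupling} of two qubits is
\[
J_{xy}:=\max_{a,b\in\{1,2,3\}}2^{-n}\bigl|\operatorname{Tr}(H\sigma_x^a\sigma_y^b)\bigr| .
\]
Matrices carry the operator norm, and $O(s)$ stands for a matrix of norm at most $Cs$. Table~\ref{tab:notation} collects the symbols.

\begin{table}[!htb]
\centering
\begin{tabular}{@{}ll@{}}
\toprule
symbol & meaning\\
\midrule
$n$, $k$, $\kappa$ & number of qubits, order of the moment, $1+\log k$\\
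$\cA$, $\cN$, $\cL_\gamma$ & drift, dissipation and generator in \eqref{eq:gen}\\
$P$, $\Pi$ & averages over all unitaries and over products of single-qubit unitaries\\
$Q_B$, $\mathfrak M_B$ & local projection and local algebra of $B\subset\Lambda$\\
$\cK$, $\delta$ & moment Hamiltonian of the random circuit, and the bound of its gap\\
\bottomrule
\end{tabular}
\caption{Symbols used throughout.}\label{tab:notation}
\end{table}

\begin{assumption}[locality]\label{ass:local}
For an integer $R\ge1$, $H=\sum_{z\in\Lambda}h_z$, where $h_z$ is Hermitian, is supported in $B(z,R)$ and has norm at most $1$.
\end{assumption}

\begin{assumption}[coupling]\label{ass:coupling}
For some $J>0$, all nearest neighbors $x,y$ satisfy $J_{xy}\ge J$.
\end{assumption}

Some condition of the second kind is necessary, since $U_t$ factorizes across any cut that $H$ does not couple. Unless stated otherwise, the positive constants $c$ and $C$ depend only on $d$, $R$ and $J$, and their values may differ between occurrences.

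\section{Main results}\label{sec:results}

The results of the four subsections below are proved in Appendices~\ref{app:gamma}, \ref{app:lattice}, \ref{app:twobody} and~\ref{app:design}, respectively.

\subsection{Dependence on the noise strength}

\begin{theorem}\label{thm:gamma}
For every Hermitian $H$, every $k\ge1$ and all $\gamma,\gamma'>0$,
\[
\tm(\gamma,k)\le5\max\Bigl(\frac\gamma{\gamma'},\frac{\gamma'}\gamma\Bigr)\,\tm(\gamma',k).
\]
\end{theorem}

For the Langevin dynamics, \cite{YWZ} proves this comparison for the normalized variance and relates the variance to the mixing time by flipping the velocity. A general $H$ offers no such flip, so we compare the resolvents at each frequency. Theorem~\ref{thm:gamma} reduces the upper bounds below to $\gamma=1$.

\subsection{Mixing time on a lattice}

\begin{theorem}\label{thm:lattice}
Let Assumptions~\ref{ass:local} and~\ref{ass:coupling} hold, and let $n\ge C_0\kappa$. For every $\gamma>0$,
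\begin{equation}\label{eq:upper}
\tm(\gamma,k)\le C\,(\gamma+\gamma^{-1})\,\kappa^C .
\end{equation}
If $k\ge2$, then also
\begin{equation}\label{eq:lower}
\tm(\gamma,k)\ge c\,(\gamma+\gamma^{-1}).
\end{equation}
\end{theorem}

The bound \eqref{eq:upper} has the same form as Fact~\ref{fact:gap}, with a larger exponent. The term $\gamma^{-1}$ in \eqref{eq:lower} is the time that weak noise needs to change the energy. The term $\gamma$ arises because strong noise averages the interactions out.

The proof also covers the protocol in which evolutions of a fixed duration alternate with random single-qubit gates.

\begin{theorem}\label{thm:pulsed}
Under the hypotheses of Theorem~\ref{thm:lattice}, there is $\tau_0=\tau_0(d,R,J)>0$ with the following property. Let $0<\tau\le\tau_0$, and let $v_0,v_1,\dots$ be independent tensor products of $n$ independent Haar single-qubit unitaries. Then, with $C$ depending also on $\tau$,
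\[
\norm{\E\rho(v_me^{-\ii\tau H}v_{m-1}\cdots e^{-\ii\tau H}v_0)-P}\le\exp\Bigl(-\frac m{C\kappa^C}\Bigr),\qquad m\ge1 .
\]
\end{theorem}

In general $e^{-\ii\tau H}$ is not a circuit of bounded depth, and replacing it by one produces an error that \eqref{eq:lip} multiplies by $k$. Theorem~\ref{thm:pulsed} is therefore not a case of the results on random circuits.

\subsection{Two-body Hamiltonians of arbitrary range}

\begin{theorem}\label{thm:twobody}
Let $H$ be a sum of one-qubit and two-qubit terms with $\norm H\le1$. Suppose that, for some $J>0$, the pairs with $J_{xy}\ge J$ form a connected graph on the $n$ qubits. If $n\ge C_0\kappa$, then, with a universal constant $C$,
\[
\tm(\gamma,k)\le C\,(\gamma+\gamma^{-1})\,(n/J)^C .
\]
\end{theorem}

The right side does not depend on $k$. After a rescaling of time, the theorem applies to power-law and all-to-all interactions.

\subsection{Designs and growth of complexity}

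Let $\mathcal C(U)$ be the least number of two-qubit gates, on arbitrary pairs of the $n$ qubits, whose product $G$ satisfies $|\langle0^n|G^*U|0^n\rangle|\ge\frac12$.

\begin{corollary}\label{cor:design}
Let $n\ge C_0\kappa$, and let $T$ be the upper bound of $\tm(\gamma,k)$ in Theorem~\ref{thm:lattice} or in Theorem~\ref{thm:twobody}, under the respective hypotheses.
\begin{enumerate}
\item[(i)] For $0<\varepsilon<1$ and $t\ge(3nk+\log\varepsilon^{-1})\,T$, the propagator $U_t$ is an $\varepsilon$-approximate $k$-design.
\item[(ii)] For each $t\ge nkT$, with probability at least $1-2^{-nk/4}$, we have $\mathcal C(U_t)\ge c\,nk/\log(nk)$, where $c$ is universal.
\end{enumerate}
\end{corollary}

On a lattice, put $\theta=t/(\gamma+\gamma^{-1})$ and take $k=\lfloor\theta/(Cn\log^C\theta)\rfloor$ in (ii). After enlarging $C$, we obtain with probability at least $1-2^{-n/4}$
\[
\mathcal C(U_t)\ge\frac{\theta}{C\log^C\theta}\qquad\text{whenever } Cn^2\le\theta\le e^{cn}.
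\]
Since $\log\theta\le cn$, the complexity is at least linear in $t$, with a slope that is an inverse power of $n$. The conjecture of \cite{BS} concerns noiseless evolution and is not addressed here. The corollary shows that its conclusion holds for these Hamiltonians once single-site noise of any positive strength is added.

\section{Conclusion}\label{sec:conclusion}

Random interactions are not needed for the mixing rate of a random circuit. A fixed local Hamiltonian that couples its neighbors reaches that rate, up to a power of $\log k$, when each qubit is exposed to white noise.

We have not determined whether the power of $\log k$ in \eqref{eq:upper} can be removed, or whether the factor $n$ in Corollary~\ref{cor:design}(i) can be lowered to $\log n$ as in \cite{SHH}. The proof also needs noise on every site and along two axes. It does not cover driving at a single site as in \cite{BBK}, or quenches along a single axis as in \cite{VED}.

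\appendix

\section{Proof for the dependence on the noise strength}\label{app:gamma}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
We may assume $\tm(\gamma',k)<\infty$. All operators are restricted to $\ker P$. Fix $\omega\in\mathbb R$. By \eqref{eq:powers},
\[
G':=(\ii\omega-\cL_{\gamma'})^{-1}=\int_0^\infty e^{-\ii\omega t}e^{t\cL_{\gamma'}}\,\D t
\qquad\text{satisfies}\qquad
\norm{G'}\le\frac{\tm(\gamma',k)}{1-e^{-1}} .
\]
Since $\cA^*=-\cA$, every vector $\psi$ satisfies
\begin{equation}\label{eq:energy}
\operatorname{Re}\ip\psi{(\ii\omega-\cL_\gamma)\psi}=\gamma\norm{\cN^{1/2}\psi}^2 .
\end{equation}
A vector in the kernel of $\ii\omega-\cL_\gamma$ is thus annihilated by $\cN$. It then lies in the kernel of $\ii\omega-\cL_{\gamma'}$ and vanishes. So $G:=(\ii\omega-\cL_\gamma)^{-1}$ exists. The identity \eqref{eq:energy} and its analogue for the adjoint at $\gamma'$ give
\[
\gamma\norm{\cN^{1/2}G}^2\le\norm G,\qquad \gamma'\norm{G'\cN^{1/2}}^2\le\norm{G'} .
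\]
Put $s=(\norm G/\norm{G'})^{1/2}$ and $q=\max(\gamma/\gamma',\gamma'/\gamma)^{1/2}$. The resolvent identity $G=G'+(\gamma'-\gamma)G'\cN G$ yields $s^2\le1+(q-q^{-1})s$. This reads $(s-q)(s+q^{-1})\le0$, so $\norm G\le q^2\norm{G'}$. As $\omega$ is arbitrary, Fact~\ref{fact:wei} gives
\[
\tm(\gamma,k)\le\frac{1+\pi/2}{1-e^{-1}}\,q^2\,\tm(\gamma',k)\le5q^2\,\tm(\gamma',k).\qedhere
\]
\end{proof}

\section{Proofs for the mixing time on a lattice}\label{app:lattice}

Until Appendix~\ref{app:final} we take $\gamma=1$ and write $\cL=\cL_1$. Lemmas~\ref{lem:reduce} and~\ref{lem:word} make no assumption on $H$. The other lemmas use the hypotheses of Theorem~\ref{thm:lattice}.

\subsection{Reduction to a static inequality}

A slowly decaying vector is almost in the range of $\Pi$, and it stays so along a typical path of the noise. It is enough to show that no such vector exists.

\begin{lemma}\label{lem:reduce}
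Let $0<\tau\le1\le M$. Suppose that every $u\in\ker P$ satisfies
\begin{equation}\label{eq:static}
\norm u\le M\bigl(\norm{(1-\Pi)u}+\E\norm{(1-\Pi)\rho(U_\tau)u}\bigr).
\end{equation}
Then $\tm(1,k)\le22M^2$.
\end{lemma}

\begin{proof}
Take a unit vector $\psi\in\ker P$, and put $\psi_s=e^{s\cL}\psi$ and $\epsilon^2=1-\norm{\psi_{2\tau}}^2$. By \eqref{eq:micro},
\[
\epsilon^2=2\int_0^{2\tau}\ip{\psi_s}{\cN\psi_s}\,\D s\ge4\int_0^{2\tau}\norm{(1-\Pi)\psi_s}^2\,\D s .
\]
Hence some $s\in[0,\tau]$ satisfies $\norm{(1-\Pi)\psi_s}^2+\norm{(1-\Pi)\psi_{s+\tau}}^2\le\epsilon^2/(4\tau)$. The random vector $\rho(U_\tau)\psi_s$ has norm $\norm{\psi_s}$ and mean $\psi_{s+\tau}$, so
\[
\E\norm{\rho(U_\tau)\psi_s-\psi_{s+\tau}}^2=\norm{\psi_s}^2-\norm{\psi_{s+\tau}}^2\le\epsilon^2 .
\]
Now \eqref{eq:static} for $u=\psi_s$ gives
\[
1-\epsilon^2\le\norm{\psi_s}^2\le M^2\bigl((2\tau)^{-1/2}+1\bigr)^2\epsilon^2\le4M^2\epsilon^2/\tau .
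\]
Thus $\epsilon^2\ge\tau/(5M^2)$ and $\norm{e^{2\tau\cL}-P}\le e^{-\tau/(10M^2)}$. Iterating $\lceil10M^2/\tau\rceil$ times proves the claim.
\end{proof}

\subsection{Interaction picture and locality}

Let $W_s=\bigotimes_zW_s^z$ solve \eqref{eq:sde} with $H=0$. Each factor solves an It\^o equation on $\mathrm U(2)$ with bounded coefficients. Doob's inequality gives, with a universal constant,
\begin{equation}\label{eq:doob}
\E\sup_{s\le\tau}\norm{W_s^z-1}\le C\sqrt\tau,\qquad 0<\tau\le1 .
\end{equation}
Let $V$ be the propagator from time $0$ to time $\tau$ of the Hamiltonian
\[
H(s):=W_s^*HW_s=\sum_zh_z(s),\qquad h_z(s):=W_s^*h_zW_s .
\]
Then $U_\tau=W_\tau V$. Since $\rho(W_\tau)$ commutes with $\Pi$, we may replace $U_\tau$ by $V$ in \eqref{eq:static}. The term $h_z(s)$ is still supported in $B(z,R)$ and has norm at most $1$. Let $V_{x,r}\in\mathrm U_{B(x,r)}$ be defined like $V$, keeping only the terms with $B(z,R)\subset B(x,r)$. Let $\Omega_x$ be the event
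\[
\norm{W_s^z-1}\le\tau^{1/4}\qquad\text{for all }s\le\tau\text{ and }z\in B(x,2R).
\]
Lemmas~\ref{lem:lr}, \ref{lem:local} and~\ref{lem:poisson} use only that $W$ is a continuous path of product unitaries satisfying \eqref{eq:doob}. They therefore hold also for $W\equiv1$, in which case $V=e^{-\ii\tau H}$. The first of them is a short-time Lieb--Robinson bound.

\begin{lemma}\label{lem:lr}
If $\tau$ is small enough in terms of $d$ and $R$, then $\mathbb P(\Omega_x)\ge\frac12$, and every $v\in\mathrm U_{\{x\}}$ and $r\ge2R$ satisfy
\begin{align}
\norm{V^*vV-V_{x,r}^*vV_{x,r}}&\le3e^{-r},\label{eq:lr}\\
V_{x,r}^*vV_{x,r}&=v+\ii\tau[H,v]+O(\tau^{5/4})\qquad\text{on }\Omega_x.\label{eq:first}
\end{align}
\end{lemma}

\begin{proof}
The bound of $\mathbb P(\Omega_x)$ follows from \eqref{eq:doob} and Markov's inequality. The Dyson series is
\[
V^*vV=\sum_{m\ge0}\ii^m\sum_{z_1,\dots,z_m}\int_{\tau>s_1>\dots>s_m>0}[h_{z_m}(s_m),[\dots,[h_{z_1}(s_1),v]\dots]]\,\D s .
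\]
Put $\nu=(2R+1)^d$. After $j$ commutators the support has at most $1+j\nu$ sites, which leaves at most $\nu^2(j+1)$ choices of $z_{j+1}$ with a nonzero commutator. The order $m$ therefore has norm at most $(2\nu^2\tau)^m$. The same holds for $V_{x,r}$.

All terms that contribute at order $m$ satisfy $B(z_j,R)\subset B(x,2Rm)$, so the two series agree for $2Rm\le r$. If $2\nu^2\tau\le e^{-2R}$, they differ by at most $2\sum_{m>r/(2R)}e^{-2Rm}\le3e^{-r}$. This is \eqref{eq:lr}.

The orders $m\ge2$ sum to $O(\tau^2)$. On $\Omega_x$, each of the at most $\nu$ terms of order one satisfies $h_z(s)=h_z+O(\tau^{1/4})$. This gives \eqref{eq:first}.
\end{proof}

\subsection{A self-correcting word}

In the next lemma, the error of the approximate gate may act on all $n$ qubits.

\begin{lemma}\label{lem:word}
There are universal constants $\epsilon_0>0$ and $C$ with the following property. Let $x\ne y$, and let $\tilde g\in\mathrm U(2^n)$ satisfy $\norm{\tilde g-\exp(\ii\frac\pi4\sigma_x^a\sigma_y^b)}\le\epsilon_0$ for some $a,b$. For every $\ell\ge1$, each element of $\mathrm U_{\{x,y\}}$ is within $3e^{-\ell}$ of a word of length at most $C\ell^C$ in $\tilde g^{\pm1}$ and the single-qubit unitaries at $x$ and $y$.
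\end{lemma}

\begin{proof}
After a conjugation by single-qubit unitaries, $a=b=3$. Put $g=\exp(\ii\frac\pi4\sigma_x^3\sigma_y^3)$, and write $\tilde g=g(1+E)$ with $\epsilon=\norm E\le1$. Then $\tilde g^{-1}=(1-E+O(\epsilon^2))g^{-1}$. We first construct a fixed word that equals $g+O(\epsilon^2)$. All constants in this proof are universal.

We extend each linear map $\Phi$ of the two-qubit matrices by the identity on the other qubits. Call $\Phi$ \emph{realizable} if some fixed word equals $1+\Phi(E)+O(\epsilon^2)$ for all such $\tilde g$ and all $n$. Products and inverses of words show that the realizable maps form an additive group. Conjugation of words shows that this group is stable under $\Phi\mapsto\Ad_v\Phi$, where $v$ is a single-qubit unitary at $x$ or $y$ and $\Ad_vX=vXv^*$.

For a Pauli string $q$ on $\{x,y\}$, the map $\Theta_q=\frac12(\mathrm{id}-\Ad_q)$ projects onto the matrices that anticommute with $q$, and
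\[
2\,\mathrm{id}-\Ad_{e^{\ii\theta q}}-\Ad_{e^{-\ii\theta q}}=4\sin^2\!\theta\;\Theta_q .
\]
Hence, if $\Phi$ is realizable and $q$ acts on one qubit, then $\Theta_q\Phi$, $\frac12\Theta_q\Phi$ and $(\mathrm{id}-\Theta_q)\Phi$ are realizable. Let $\Xi_p$ be the orthogonal projection onto a two-qubit Pauli string $p$. It is the product over $q\in\{\sigma_x^1,\sigma_x^3,\sigma_y^1,\sigma_y^3\}$ of one of the factors $\Theta_q$ and $\mathrm{id}-\Theta_q$. If $p\ne1$, at least one factor is of the first kind. Consequently,
\begin{equation}\label{eq:half}
\tfrac12\,\Xi_p\Phi\ \text{ is realizable whenever $\Phi$ is realizable and $p\ne1$.}
\end{equation}

The strings $q\in\{\sigma_x^3,\sigma_y^3,\sigma_x^1\sigma_y^1\}$ commute with $g$, so
\[
\tilde g^{-1}q\,\tilde g\,q=1-2\Theta_q(E)+O(\epsilon^2).
\]
Every $p\notin\{1,\sigma_x^3\sigma_y^3\}$ anticommutes with one of these strings, and \eqref{eq:half} shows that $\Xi_p$ is realizable. Next, $g^{-2}=-\ii\sigma_x^3\sigma_y^3$ is a product of single-qubit unitaries, and
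\[
g^{-2}\tilde g^2=1+(\Ad_{g^{-1}}+\mathrm{id})(E)+O(\epsilon^2).
\]
For $p=\sigma_x^3\sigma_y^3$ we have $\Xi_p\Ad_{g^{-1}}=\Xi_p$, so this $\Xi_p$ is realizable as well. Summing over $p\ne1$, we find a word $w$ that realizes $\Xi_1-\mathrm{id}$. Thus
\[
f:=\tilde gw=g\bigl(1+\Xi_1(E)+O(\epsilon^2)\bigr).
\]
The matrix $\Xi_1(E)$ acts only on the other qubits. It therefore cancels in a conjugation: $fvf^{-1}=gvg^{-1}+O(\epsilon^2)$ for $v=\exp(\ii\frac\pi4\sigma_x^1)$. Since $g\sigma_x^1g^{-1}=-\sigma_x^2\sigma_y^3$, a unitary $v'$ at $x$ with $\Ad_{v'}\sigma_x^2=-\sigma_x^3$ gives
\[
v'fvf^{-1}v'^{-1}=g+O(\epsilon^2).
\]

Let $L\ge2$ bound both the length of this word and the constant in $O(\epsilon^2)$, and set $\epsilon_0=1/(eL)$. Iterating the construction $j$ times gives a word of length at most $L^j$ whose distance $\epsilon_j$ to $g$ satisfies $L\epsilon_j\le(L\epsilon_0)^{2^j}=e^{-2^j}$. Take $j=\lceil\log_2\ell\rceil$. The gate $g$ equals CNOT up to single-qubit unitaries, so Fact~\ref{fact:cnot} completes the proof.
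\end{proof}

\subsection{Local comparison with the random circuit}

Define the random projections
\begin{equation}\label{eq:Qr}
Q_{x,r}:=\rho(V_{x,r})^*Q_x\,\rho(V_{x,r})=1-\int_{\mathrm U_{\{x\}}}\rho(V_{x,r}^*vV_{x,r})\,\D v,
\end{equation}
and define $Q_{x,\infty}$ in the same way with $V$. The projection $Q_{x,r}$ belongs to $\mathfrak M_{B(x,r)}$, annihilates the range of $P_{B(x,r)}$, and equals $Q_{x,\infty}$ for large $r$.

\begin{lemma}\label{lem:local}
There is $\tau_0=\tau_0(d,R,J)\in(0,1]$ such that, for $0<\tau\le\tau_0$, every integer $\ell\ge2R$ and every edge $e=\{x,y\}$,
\[
Q_e\le C\ell^C\Bigl(\sum_{z\in B(x,2R)}Q_z+\E Q_{x,\ell}\Bigr)+Ck^2e^{-2\ell}\,Q_{B(x,\ell)},
\]
where $C$ depends only on $d,R,J$ and $\tau$.
\end{lemma}

\begin{proof}
We work on $\Omega_x$. The constants in the terms $O(\cdot)$ below do not depend on $\tau$. Choose $p=\sigma_x^a\sigma_y^b$ such that $\alpha:=2^{-n}\operatorname{Tr}(Hp)$ satisfies $|\alpha|\ge J$. Let $\sigma$ be a Pauli matrix at $x$ different from $\sigma_x^a$, and put $Y=V_{x,\ell}^*\sigma V_{x,\ell}=Y^{-1}$. By \eqref{eq:first},
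\[
(\sigma Y)^{\pm1}=1\mp\ii\tau H'+O(\tau^{5/4}),\qquad H':=H-\sigma H\sigma .
\]
The matrix $H'$ is supported in $B:=B(x,2R)$ and has bounded norm. Its coefficient on $p$ is $2\alpha$.

For a Pauli string $q$ on $B$, define the sign $s(q)$ by $qpq=s(q)p$. Orthogonality of the characters of the Pauli group gives $\sum_qs(q)\,qH'q=2\alpha\,4^{|B|}p$. With any order of the factors,
\begin{equation}\label{eq:twirl}
g_1:=\prod_qq\,(\sigma Y)^{s(q)}q=e^{-\ii\beta p}+O(\tau^{5/4}),\qquad \beta:=2\alpha\,4^{|B|}\tau .
\end{equation}
Choose an integer $m$ with $|m\beta+\frac\pi4|\le|\beta|$. Since $|\beta|$ is of order $\tau$, the integer $|m|$ is at most of order $\tau^{-1}$, and $g_1^m=e^{\ii\pi p/4}+O(\tau^{1/4})$. We choose $\tau_0$ so that this error is at most $\epsilon_0$ and Lemma~\ref{lem:lr} applies.

By Lemma~\ref{lem:word}, each $g\in\mathrm U_e$ is within $3e^{-\ell}$ of a word $w$ of length at most $C\ell^C$, whose letters are $Y$ and single-qubit unitaries in $B$. Fix a vector $\psi$. A letter $v$ at the site $z$ satisfies $\norm{(1-\rho(v))\psi}\le2\norm{Q_z\psi}$. Likewise $\norm{(1-\rho(Y))\psi}\le2\norm{Q_{x,\ell}\psi}$. By unitarity, $\norm{(1-\rho(w))\psi}$ is at most the sum of these quantities over the letters of $w$.

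Both $g$ and $w$ lie in $\mathrm U_{B(x,\ell)}$, so $\rho(g)-\rho(w)$ vanishes on the range of $P_{B(x,\ell)}$. With \eqref{eq:lip}, we obtain
\[
\norm{(1-\rho(g))\psi}\le C\ell^C\Bigl(\sum_{z\in B}\norm{Q_z\psi}+\norm{Q_{x,\ell}\psi}\Bigr)+6ke^{-\ell}\norm{Q_{B(x,\ell)}\psi}.
\]
Averaging over $g$ gives the same bound for $\norm{Q_e\psi}$. Square it, integrate over $\Omega_x$, and use $\mathbb P(\Omega_x)\ge\frac12$.
\end{proof}

\subsection{A Bochner inequality}

The next lemma replaces the Hessian bound used in \cite{YWZ}. It is the reason why no factor $n$ appears.

\begin{lemma}\label{lem:bochner}
Let $r\ge1$ be an integer, let $T_x\in\mathfrak M_{B(x,r)}$ be Hermitian for $x\in\Lambda$, and put $T=\sum_xT_x$.
\begin{enumerate}
\item[(i)] If $S_x\in\mathfrak M_{B(x,r)}$ satisfy $\pm T_x\le S_x\le b$, then $S=\sum_xS_x$ and every vector $\phi$ satisfy
\[
\norm{T\phi}^2\le\norm{S\phi}^2+2b(4r+1)^d\ip\phi{S\phi}.
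\]
\item[(ii)] If $r\ge C_0\kappa$, $\norm{T_x}\le1$ and $T_xP_{B(x,r)}=0$ for all $x$, then $\norm{T\phi}\le Cr^C\norm{\cK\phi}$ for every $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), call an ordered pair $(x,y)$ \emph{far} if $|x-y|_\infty>2r$, and \emph{near} otherwise. For a far pair the two algebras commute, so
\[
2(S_xS_y-T_xT_y)=(S_x-T_x)(S_y+T_y)+(S_x+T_x)(S_y-T_y)\ge0 .
\]
The Cauchy--Schwarz inequality for the nonnegative forms $S_x\pm T_x$ gives $|\ip\chi{T_x\phi}|^2\le\ip\chi{S_x\chi}\ip\phi{S_x\phi}$ for all $\chi$. Hence both $\norm{T_x\phi}^2$ and $\norm{S_x\phi}^2$ are at most $b\ip\phi{S_x\phi}$. Each site is near at most $(4r+1)^d$ sites. The near pairs therefore contribute at most $b(4r+1)^d\ip\phi{S\phi}$ in absolute value to each of $\norm{T\phi}^2$ and $\norm{S\phi}^2$. This proves (i).

For (ii), let $n_e\in[1,(2r+1)^d]$ be the number of sites $x$ with $e\subset B(x,r)$. By \eqref{eq:boxgap},
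\[
\pm T_x\le Q_{B(x,r)}\le S_x:=\frac{(2r+1)^d}\delta\sum_{e\subset B(x,r)}\frac{Q_e}{n_e}.
\]
These operators sum to $\delta^{-1}(2r+1)^d\cK$ and have norm at most $C\delta^{-1}r^{2d}$. By \eqref{eq:boxgap} for $B=\Lambda$ and $\cK P=0$, we have $\cK\le\delta^{-1}\cK^2$. So (i) gives $\norm{T\phi}^2\le C\delta^{-3}r^{4d}\norm{\cK\phi}^2$. Finally $\delta^{-1}\le C_0r^{C_0}$.
\end{proof}

\subsection{The Poisson equation}

\begin{lemma}\label{lem:poisson}
Let $0<\tau\le\tau_0$. With $C$ depending only on $d,R,J$ and $\tau$, every $u\in\ker P$ satisfies
\[
\norm u\le C\kappa^C\bigl(\norm{(1-\Pi)u}+\E\norm{(1-\Pi)\rho(V)u}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\ell\ge\max(C_0\kappa,2R)$ be an integer, to be fixed at the end. The constants $C$ do not depend on $\ell$, and we have $k\le e^{\ell/2}$. By Lemma~\ref{lem:local}, there are $M=C\ell^C$ and $\eta=Ce^{-\ell}$ such that
\[
\frac12\sum_{e\ni x}Q_e\le S_x:=M\Bigl(\sum_{z\in B(x,2R)}\frac{Q_z}{|B(z,2R)|}+\E Q_{x,\ell}\Bigr)+\eta\,Q_{B(x,\ell)} .
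\]
Here $S_x\in\mathfrak M_{B(x,\ell)}$ and $\norm{S_x}\le C\ell^C$. Summing over $x$ gives
\begin{equation}\label{eq:S}
S=M\sum_xQ_x+M\,\E\sum_xQ_{x,\ell}+\eta\sum_xQ_{B(x,\ell)}\ \ge\ \cK\ \ge\ \delta(1-P).
\end{equation}
Since $SP=0$, the Poisson equation $S\phi=u$ has a solution $\phi\in\ker P$, and $\norm\phi\le\delta^{-1}\norm u$. Lemma~\ref{lem:bochner}(i) with $T=\cK$ gives $\norm{\cK\phi}\le C\ell^C\norm u$. Then Lemma~\ref{lem:bochner}(ii) gives, for every path of the noise,
\begin{equation}\label{eq:three}
\Bigl\lVert\sum_xQ_x\phi\Bigr\rVert+\Bigl\lVert\sum_xQ_{x,\ell}\phi\Bigr\rVert+\Bigl\lVert\sum_xQ_{B(x,\ell)}\phi\Bigr\rVert\le C\ell^C\norm u .
\end{equation}

For $r>\ell$, the difference $Q_{x,r}-Q_{x,r-1}$ lies in $\mathfrak M_{B(x,r)}$ and annihilates the range of $P_{B(x,r)}$. By \eqref{eq:Qr}, \eqref{eq:lr} and \eqref{eq:lip}, its norm is at most $Cke^{-r}$. Applying Lemma~\ref{lem:bochner}(ii) for each $r$, we get
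\begin{equation}\label{eq:tail}
\Bigl\lVert\sum_x(Q_{x,\infty}-Q_{x,\ell})\phi\Bigr\rVert\le Ck\sum_{r>\ell}r^Ce^{-r}\norm{\cK\phi}\le C\ell^Ce^{-\ell/2}\norm u .
\end{equation}

We now pair the Poisson equation with $u$. By \eqref{eq:S}, \eqref{eq:three} and \eqref{eq:tail},
\[
\norm u^2=\ip{S\phi}u\le M\Bigl|\Bigl\langle\sum_xQ_x\phi,u\Bigr\rangle\Bigr|+M\,\E\Bigl|\Bigl\langle\sum_xQ_{x,\infty}\phi,u\Bigr\rangle\Bigr|+C\ell^Ce^{-\ell/2}\norm u^2 .
\]
Because $\Pi Q_x=0$, we may replace $u$ by $(1-\Pi)u$ in the first inner product, and by $\rho(V)^*(1-\Pi)\rho(V)u$ in the second. Using \eqref{eq:three} and \eqref{eq:tail} once more,
\[
\norm u\le C\ell^C\bigl(\norm{(1-\Pi)u}+\E\norm{(1-\Pi)\rho(V)u}\bigr)+C\ell^Ce^{-\ell/2}\norm u .
\]
Take $\ell=\lceil C_1\kappa\rceil$, where $C_1\ge\max(C_0,2R)$ is so large that $C\ell^Ce^{-\ell/2}\le\frac12$ for all $\ell\ge C_1$. The last term is then absorbed.
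\end{proof}

\subsection{Proofs of Theorems~\ref{thm:lattice} and~\ref{thm:pulsed}}\label{app:final}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Lemma~\ref{lem:poisson} with $\tau=\tau_0$ and Lemma~\ref{lem:reduce} give $\tm(1,k)\le C\kappa^C$. Theorem~\ref{thm:gamma} then gives \eqref{eq:upper}.

We turn to \eqref{eq:lower}. The bound $\norm{e^{t\cL_\gamma}\psi-\psi}\le t\norm{\cL_\gamma\psi}$ shows that
\begin{equation}\label{eq:trial}
\tm(\gamma,k)\ge(1-e^{-1})\frac{\norm\psi}{\norm{\cL_\gamma\psi}},\qquad 0\ne\psi\in\ker P .
\end{equation}
Since $U\otimes\overline U$ contains the trivial representation, $\tm$ is nondecreasing in $k$. So trial vectors for $k=1$ and $k=2$ suffice. We identify $\rho$ with conjugation by $U^{\otimes k}$ on matrices, and use the normalized Hilbert--Schmidt norm for these vectors.

For $k=1$, let $\psi\ne0$ be the traceless part of $H$. Then $\cA\psi=0$. Each Pauli string is an eigenvector of $\cN$, with an eigenvalue at most eight times its weight. Hence $\norm{\cL_\gamma\psi}\le C\gamma\norm\psi$, and $\tm\ge c/\gamma$.

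For $k=2$, let $F=\frac12(1+\sum_a\sigma_x^a\otimes\sigma_x^a)$ be the swap of the two copies of a site $x$, and put $\psi_0=(1-P)F$. Then $\Pi\psi_0=\psi_0$. The range of $P$ is spanned by $1$ and $\sum_{p\ne1}p\otimes p$, where $p$ runs over the Pauli strings. Thus
\[
\norm{\psi_0}^2=\frac34-\frac9{4(4^n-1)}\ge\frac35 .
\]
The average of $H$ over single-qubit rotations is a scalar, so $\Pi\cA\Pi=0$. The matrix $\cA\psi_0=\cA F$ therefore lies in $\ker\Pi$. It has bounded norm and is supported in the two copies of $B(x,2R)$.

By \eqref{eq:micro}, there is $\psi_1\in\ker\Pi$ with $\cN\psi_1=\cA\psi_0$ and $\norm{\psi_1}\le C$. It is supported in the same set, because $\cN$ acts site by site. Hence $\norm{\cA\psi_1}\le C$. The vector $\psi=\psi_0+\gamma^{-1}\psi_1$ lies in $\ker P$ and satisfies $\norm\psi\ge\norm{\psi_0}$ and $\cL_\gamma\psi=\gamma^{-1}\cA\psi_1$. Now \eqref{eq:trial} gives $\tm\ge c\gamma$.
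\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pulsed}]
With $V=e^{-\ii\tau H}$, the mean in the theorem is $(\Pi\rho(V)\Pi)^m$. For $u=\Pi u\in\ker P$, Lemma~\ref{lem:poisson} with $W\equiv1$ gives
\[
\norm{\Pi\rho(V)u}^2=\norm u^2-\norm{(1-\Pi)\rho(V)u}^2\le\Bigl(1-\frac1{C\kappa^C}\Bigr)\norm u^2 .
\]
The claim follows by iteration.
\end{proof}

\section{Proof for two-body Hamiltonians}\label{app:twobody}

\begin{proof}[Proof of Theorem~\ref{thm:twobody}]
All constants here are universal, and $J\le\norm H\le1$. Take $\gamma=1$, and define $W$ and $V$ as in Appendix~\ref{app:lattice}. By \eqref{eq:doob}, the event $\Omega=\{\sup_{s\le\tau}\norm{W_s-1}\le Cn\sqrt\tau\}$ has probability at least $\frac12$. On $\Omega$ we have $V=1-\ii\tau H+O(n\tau^{3/2})$.

Let $J_{xy}\ge J$. Choose $p$, $\alpha$, $\sigma$ and $H'$ as in the proof of Lemma~\ref{lem:local}, and put $Y=V^*\sigma V$. Then $(\sigma Y)^{\pm1}=1\mp\ii\tau H'+O(n\tau^{3/2})$.

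Let $q$ run over the $64$ strings $q_x\otimes q_y\otimes q_0^{\otimes(n-2)}$, where each of $q_x,q_y,q_0$ is the identity or a Pauli matrix. Every string in $H'$ acts on $x$ and on at most one other qubit. If that qubit is not $y$, the sum over $q_0$ cancels the string. Therefore $\sum_qs(q)\,qH'q=128\,\alpha p$, and \eqref{eq:twirl} holds with $\beta=128\,\alpha\tau$ and the error $O(n\tau^{3/2})$. A power $g_1^m$ with $|m|\le C/(J\tau)$ equals $e^{\ii\pi p/4}+O(n\sqrt\tau/J)$. For $\tau=c(J/n)^2$, this error is at most $\epsilon_0$.

By connectedness and swaps, a gate on any pair of qubits is a product of at most $2n$ gates on pairs with $J_{xy}\ge J$. By Lemma~\ref{lem:word}, it is within $6ne^{-\ell}$ of a word of length at most $C(n\ell/J)^C$, whose letters are products $v$ of single-qubit unitaries and their conjugates $V^*vV$. These letters move a vector $u$ by at most $2\norm{(1-\Pi)u}$ and $2\norm{(1-\Pi)\rho(V)u}$, respectively. Averaging over the gate, we find on $\Omega$, for all $x\ne y$,
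\[
\norm{Q_{\{x,y\}}u}\le C(n\ell/J)^C\bigl(\norm{(1-\Pi)u}+\norm{(1-\Pi)\rho(V)u}\bigr)+12nke^{-\ell}\norm u .
\]
For $u\in\ker P$, Fact~\ref{fact:gap} gives $\norm u\le(n/\delta)^{1/2}\max_{x\ne y}\norm{Q_{\{x,y\}}u}$. Since $k\le e^n$ and $\delta^{-1}\le Cn^C$, the choice $\ell=Cn$ absorbs the last term. Integration over $\Omega$ gives \eqref{eq:static} with $M=C(n/J)^C$. Lemma~\ref{lem:reduce} and Theorem~\ref{thm:gamma} finish the proof.
\end{proof}

\section{Proof for designs and growth of complexity}\label{app:design}

The counting argument for (ii) is the standard one, as in \cite{BHH,CHH}.

\begin{proof}[Proof of Corollary~\ref{cor:design}]
For (i), the bound \eqref{eq:powers} gives $\norm{\E\rho(U_t)-P}\le\varepsilon e^{1-3nk}\le\varepsilon\,2^{-2nk}$, and Fact~\ref{fact:design} applies.

For (ii), note that $n\ge32$ and $k\le2^{n/4}$. For a unit vector $\chi\in\mathbb C^{2^n}$, the quantity $|\langle\chi|U|0^n\rangle|^{2k}$ is a matrix element of $\rho(U)$ between unit vectors. Its Haar mean is $\binom{2^n+k-1}k^{-1}\le(k2^{-n})^k$. Markov's inequality and \eqref{eq:powers} give
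\[
\mathbb P\bigl(|\langle\chi|U_t|0^n\rangle|\ge\tfrac14\bigr)\le16^k\bigl(2^{-3nk/4}+e^{1-nk}\bigr)\le2^{-nk/2}.
\]
Let $s=\lfloor c\,nk/\log(nk)\rfloor$. If $s=0$, apply this bound to $\chi=|0^n\rangle$. Otherwise, $\mathrm U(4)$ has a $\frac1{4s}$-net with at most $(12s)^{32}$ elements. Every state prepared with at most $s$ gates is thus within $\frac14$ of one of at most $(n^2(12s)^{32})^s$ unit vectors $\chi$. This number is at most $2^{nk/4}$ if $c$ is small. When $\mathcal C(U_t)\le s$, one of these vectors satisfies $|\langle\chi|U_t|0^n\rangle|\ge\frac14$. A union bound gives $\mathbb P(\mathcal C(U_t)\le s)\le2^{-nk/4}$.
\end{proof}

\end{document}
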